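\documentclass[11pt,a4paper]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{a4wide}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}

\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Per}{\mathrm{Per}}
\newcommand{\inn}{\mathrm{int}}
\newcommand{\one}{\mathbf{1}^{}_{W}}
\newcommand{\oplam}{\mbox{\Large $\curlywedge$}}
\newcommand{\exend}{\hfill $\Diamond$}

\begin{document}

\title{Toeplitz sequences and their windows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short proof of the theorem of Baake, J\"ager and Lenz that
  every non-periodic binary Toeplitz sequence defines a model set with
  a proper window in its odometer, where the measure of the boundary of
  the window is one minus the limiting density of the periodic
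  positions. All assertions follow from one observation on the closure
  of the positions that carry the symbol $1$.
\end{abstract}

\maketitle

\section{Introduction}

Toeplitz sequences \cite{JK69} are a classical source of minimal
dynamical systems with prescribed ergodic properties; see
\cite{Wil84,Do05}. Model sets, which go back to Meyer \cite{Mey}, are
the standard examples in the theory of aperiodic order \cite{TAO}.
Baake, J\"ager and Lenz \cite[Thm.~1]{BJL} connected the two classes.
They showed that the positions of the symbol $1$ in a binary Toeplitz
sequence form a model set with a proper window, and they expressed the
measure of its boundary through the densities of the periodic
positions. Known Toeplitz flows then gave them irregular model sets
that are uniquely ergodic or have zero entropy.

The purpose of this note is to simplify the proof of that result, which
appears as Theorem~\ref{thm:main} in Section~\ref{section:main}. The
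argument in \cite{BJL} assembles two open subsets $U$ and $V$ of the
odometer, one for each symbol, and takes $\overline{U}$ as the window.
Its main step is to show that $\overline{U}$ is the complement of $V$,
by a case distinction on the level at which a position becomes
periodic and a passage to finer cylinders. Cortez, Drewlo, G\'omez and
J\"ager \cite{CDGJ} have extended the correspondence to almost
automorphic arrays over countable groups, where they describe the
window through the fibres over the maximal equicontinuous factor.
Drewlo \cite[Prop.~5.5]{Dre} obtains the boundary formula for
residually finite groups and periods that need not be essential, by an
argument which he notes is very similar to that of \cite{BJL}.

Here, we start from the closure $W$ of the positions of the symbol $1$
in the odometer. We observe that the indicator function of $W$ is
constant on a cylinder exactly when the sequence is constant on the
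corresponding residue class. The cylinders of the first kind exhaust
the complement of $\partial W$, by the definition of a boundary, while
the residue classes of the second kind are what the densities count.
Thus, the main step of \cite{BJL} is no longer needed, and neither are
digit expansions, the orbit closure or its factor map.

The ingredients are familiar. Recovering a window as the closure of
the $\star$-image of a point set is standard for model sets; compare
\cite{BM,TAO}. In symbolic dynamics, windows occur as Paul's separating
covers \cite{Paul}, and the view of a Toeplitz sequence as a function
that is continuous in the odometer topology underlies the semicocycles
of \cite{Do05}; see \cite[Sec.~2.3]{SS} for an account of both notions.
Cylinders are also compared with residue classes in the work of Kasjan,
Keller and Lema\'nczyk \cite{KKL} on $\mathcal{B}$-free sets, and the
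count of periodic cylinders below is the one from \cite{BJL}. Our
contribution is only the shorter deduction, which relies on no result
from these papers. In Section~\ref{section:window}, we check that it
produces the same window as \cite{BJL}.

\section{Toeplitz sequences as model sets}\label{section:main}

We first fix the terminology, following \cite{BJL}. For
$\xi\in\{0,1\}^{\Z}$ and $p\in\N$, put
\[
  \Per(p,\xi) \, = \, \{ k\in\Z \mid
      \xi \text{ is constant on } k+p\Z \}
  \quad\text{and}\quad
  D(p) \, = \, \frac{\#\bigl(\Per(p,\xi)\cap[0,p-1]\bigr)}{p} \, .
\]
The sequence $\xi$ is \emph{Toeplitz} if each integer belongs to some
$\Per(p,\xi)$. A period $p$ is \emph{essential} if no smaller one gives
the same set $\Per(p,\xi)$. A \emph{period structure} is a sequence
$(p^{}_\ell)^{}_{\ell\in\N}$ of essential periods with
$p^{}_\ell \mid p^{}_{\ell+1}$ for all $\ell$ and
\begin{equation}\label{eq:exhaust}
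   \bigcup_{\ell\in\N} \Per(p^{}_\ell,\xi) \, = \, \Z \, .
\end{equation}

The \emph{associated odometer} is the compact Abelian group
$\varOmega=\varprojlim \Z/p^{}_\ell\Z$, with normalised Haar measure
$\mu$ and the rotation $\tau$ by $(1,1,\ldots)$. For $n\in\Z$, we write
$n^{\star}=\tau^n(0)=(n \bmod p^{}_\ell)^{}_{\ell\in\N}$. The
\emph{cylinders of level} $\ell$ are the sets
\[
   [k]^{}_\ell \, = \, \{\omega\in\varOmega \mid
      \omega^{}_\ell = k \bmod p^{}_\ell \} \, ,
   \qquad k\in\Z \, .
\]
They are the $p^{}_\ell$ cosets of an open subgroup, so each has
measure $1/p^{}_\ell$. Every level refines the preceding one, and the
cylinders of all levels form a base of the topology. By definition,
\begin{equation}\label{eq:cyl}
   n^{\star}\in[k]^{}_\ell
   \quad\Longleftrightarrow\quad n\in k+p^{}_\ell\Z \, .
\end{equation}
In particular, $\Z^{\star}$ meets every cylinder and is thus dense in
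$\varOmega$.

\begin{remark}
  In \cite{BJL}, the odometer is mostly written as a group of digit
  sequences $(a^{}_i)^{}_{i\in\N}$, with
  $0\leqslant a^{}_i<p^{}_i/p^{}_{i-1}$ and $p^{}_0=1$, which are added
  with carries. Setting
  $\omega^{}_\ell=\sum_{i=1}^{\ell}a^{}_i\, p^{}_{i-1} \bmod p^{}_\ell$
  gives the usual identification of the two descriptions. It respects
  the addition, the cylinders and the rotation. \exend
\end{remark}

A \emph{cut and project scheme} (CPS) $(G,H,\cL)$ consists of locally
compact Abelian groups $G$ and $H$ and a discrete, co-compact subgroup
$\cL$ of $G\times H$ that projects injectively to $G$ and densely to
$H$. A \emph{window} $W\subseteq H$ selects the set $\oplam(W)$ of all
first coordinates of points in $\cL\cap(G\times W)$. This is a
\emph{model set} if $W$ is relatively compact and has interior points.
The window is \emph{proper} if it is compact and non-empty, with
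$W=\overline{\inn(W)}$.

We take $G=\Z$ or $G=\R$, together with $H=\varOmega$ and
\begin{equation}\label{eq:lattice}
   \cL \, = \, \{ (n,n^{\star}) \mid n\in\Z \} \, .
\end{equation}
This subgroup projects bijectively onto the discrete set
$\Z\subseteq G$, so it is discrete. It is co-compact, as its translates
of $(G\cap[0,1])\times\varOmega$ cover $G\times\varOmega$, and its
projection $\Z^{\star}$ is dense in $\varOmega$. For either choice of
$G$, we therefore have a CPS, with
$\oplam(W)=\{n\in\Z\mid n^{\star}\in W\}$.

\begin{thm}[Baake, J\"ager and Lenz]\label{thm:main}
  Consider a non-periodic Toeplitz sequence\/ $\xi\in\{0,1\}^{\Z}$, a
  period structure\/ $(p^{}_\ell)^{}_{\ell\in\N}$ for it, and the
  associated odometer\/ $\varOmega$. Put\/
  $\cD(\xi)=\{n\in\Z\mid\xi_n=1\}$ and let\/ $\cL$ be as in\/
  \eqref{eq:lattice}. In both\/ $(\Z,\varOmega,\cL)$ and\/
  $(\R,\varOmega,\cL)$, the set\/ $\cD(\xi)$ is the model set\/
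  $\oplam(W)$ of a proper window\/ $W\subseteq\varOmega$ with
  \[
     \mu(\partial W) \, = \, 1-\lim_{\ell\to\infty}D(p^{}_\ell) \, .
  \]
\end{thm}

\begin{proof}
  Let $W=\overline{\cD(\xi)^{\star}}$, with indicator function $\one$.
  This set is compact, and it is non-empty because $\xi\not\equiv 0$.
  We claim that
  \begin{equation}\label{eq:key}
     k\in\Per(p^{}_\ell,\xi)
     \quad\Longrightarrow\quad
     \one\equiv\xi^{}_k \;\text{ on }\, [k]^{}_\ell \, .
  \end{equation}
  Indeed, by \eqref{eq:cyl}, the set $\cD(\xi)^{\star}$ contains all
  points of $\Z^{\star}\cap[k]^{}_\ell$ if $\xi^{}_k=1$, and none of
  them if $\xi^{}_k=0$. As $[k]^{}_\ell$ is open and $\Z^{\star}$ is
  dense, the closure $W$ contains $[k]^{}_\ell$ in the first case and
  is disjoint from it in the second.

  By \eqref{eq:exhaust}, we can apply \eqref{eq:key} to every $k\in\Z$.
  Hence, $\one(k^{\star})=\xi^{}_k$ for all $k$, which says that
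  $\oplam(W)=\cD(\xi)$. We also get
  $\cD(\xi)^{\star}\subseteq\inn(W)\subseteq W$, and taking closures
  shows that $W$ is proper.

  Finally, let $E_\ell$ be the union of the cylinders of level $\ell$
  on which $\one$ is constant. These are precisely the $[k]^{}_\ell$
  with $k\in\Per(p^{}_\ell,\xi)$, by \eqref{eq:key} in one direction,
  and by $\one(n^{\star})=\xi_n$ and \eqref{eq:cyl} in the other. So,
  $\mu(E_\ell)=D(p^{}_\ell)$. The sets $E_\ell$ increase, and their
  union consists of the points near which $\one$ is constant, that is,
  it equals $\varOmega\setminus\partial W$. Consequently,
  $1-\mu(\partial W)=\lim_{\ell\to\infty}D(p^{}_\ell)$.
\end{proof}

\section{Consequences for the window}\label{section:window}

Although we have defined the window differently, it is the one found in
\cite{BJL}. This follows from a standard uniqueness property (compare
\cite{CDGJ,Dre}), whose proof we include.

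\begin{cor}
  In the setting of Theorem~$\ref{thm:main}$, the set\/
  $W=\overline{\cD(\xi)^{\star}}$ is the only proper window in\/
  $\varOmega$ that produces\/ $\cD(\xi)$.
\end{cor}

\begin{proof}
  Let $W'$ be any such window, so that
  $W'\cap\Z^{\star}=\cD(\xi)^{\star}$. As $W'$ is closed, it contains
  $W$. As $\Z^{\star}$ is dense, $\inn(W')$ lies in the closure of
  $\inn(W')\cap\Z^{\star}$, hence in $W$. This gives
  $W'=\overline{\inn(W')}\subseteq W$.
\end{proof}

\begin{remark}
  Some further known facts can be read off from the proof of
  Theorem~\ref{thm:main}.

  (a) By \eqref{eq:exhaust} and \eqref{eq:key}, no point of
  $\Z^{\star}$ lies on $\partial W$, so the window is generic in the
  sense of \cite{CDGJ}.

  (b) The sequence $\xi$ is regular, meaning $D(p^{}_\ell)\to 1$,
  precisely when the model set is regular, meaning $\mu(\partial W)=0$.
  The applications to irregular model sets in \cite[Sec.~4]{BJL} thus
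  carry over unchanged.

  (c) We did not use that the periods are essential, and
  non-periodicity only served to exclude $\xi\equiv 0$. Nor did we use
  commutativity. One may replace $\Z$ by a countable group and the
  $p^{}_\ell\Z$ by a decreasing sequence of normal subgroups of finite
  index for which \eqref{eq:exhaust} holds. With cosets in place of
  residue classes, the same three paragraphs then give a proper window
  and the boundary formula in the setting of \cite[Prop.~5.5]{Dre},
  for any $\xi\not\equiv 0$. \exend
\end{remark}

\end{document}
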